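\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\bF{{\mathbf F}}
\def\bG{{\mathbf G}}
\def\phi{\varphi}
\def\dbar{\bar\partial}

\begin{document}

\title[Multiplication operators on Bergman spaces]{Multiplication operators on Bergman spaces: Wold decomposition and similarity in infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47B35; Secondary 30H20, 30J10.}
\keywords{Bergman shift, similarity, quasisimilarity, model space, Blaschke product}

\begin{abstract}
Douglas's problem on the similarity of multiplication operators to the Bergman shift, previously solved in finite multiplicity, is solved in arbitrary multiplicity. Let $\A_s$ be the Bergman space with weight $(1-|z|^2)^{s-1}$. Multiplication by $\phi\in H^\infty$ on $\A_s$ is shown to be similar to a direct sum of copies of the shift on $\A_t$ exactly when $1-|\phi|^2\asymp |q|(1-|z|^2)^{s/t}$ for a zero-free analytic function $q$. Infinite Blaschke products with this property exist if and only if $t\ge s$. For $s=t$, quasisimilarity holds exactly for the inner functions of finite entropy. The main tool is an expansion of Bergman functions in powers of $\phi$ with coefficients in the model space $K_\phi$, which extends a theorem of Chalendar, Gallardo-Guti\'errez and Partington.
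\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Write $\DD$ for the unit disc, $\TT$ for its boundary, and $A$ and $m$ for normalized area and arc length. For $s>0$, the weighted Bergman space $\A_s$ is formed by the analytic functions on $\DD$ with
\[
\|f\|_s^2=s\int_\DD |f(z)|^2(1-|z|^2)^{s-1}\,dA(z)<\infty .
\]
Its reproducing kernel is $k^s_w(z)=(1-\bar wz)^{-s-1}$, and $\|z^k\|_s^2\sim\Gamma(s+1)k^{-s}$. The classical Bergman space is $\A_1$, and the Hardy space $H^2$ is the limiting case $s=0$. Each $\phi\in H^\infty$ induces a bounded operator $M_\phi f=\phi f$ on these spaces. If $E\neq\{0\}$ is a Hilbert space, then $\A_s(E)$ denotes the corresponding space of $E$-valued functions. Multiplication by $z$ on $\A_s(E)$ is the \emph{Bergman shift} $S_s^E$, of multiplicity $\dim E$.

For a non-constant inner function $\phi$, with model space $K_\phi=H^2\ominus\phi H^2$, the Wold decomposition reads
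\begin{equation}\label{wold}
H^2=K_\phi\oplus\phi K_\phi\oplus\phi^2K_\phi\oplus\cdots .
\end{equation}
Thus, on $H^2$, the operator $M_\phi$ is a shift of multiplicity $\deg\phi=\dim K_\phi$, whether this number is finite or not. The orthogonality in \eqref{wold} is lost in the Bergman space. Douglas \cite{Do} asked whether, for a finite Blaschke product, the conclusion survives up to similarity. Jiang and Li \cite{JL} proved that it does. Jiang and Zheng \cite{JZ} extended this to every $\A_s$. They also showed that, for $f$ and $g$ analytic on $\overline\DD$, the operators $M_f$ and $M_g$ are similar exactly when $f=H\circ b_1$ and $g=H\circ b_2$ for some $H$ and finite Blaschke products $b_1,b_2$ of the same degree. Hou and Jiang \cite{HJ} carried both theorems over to weighted Hardy spaces of polynomial growth.

Our starting point is the Decomposition Theorem of Chalendar, Gallardo-Guti\'errez and Partington \cite[Thm.~2.1]{CGP}, which they devised to study weighted composition operators on the Dirichlet space. Its Bergman version says that, for a finite Blaschke product $B$ vanishing at $0$, the functions in $\A_1$ are the sums $\sum g_kB^k$ with $g_k\in K_B$ and $\sum\|g_k\|^2/(k+1)<\infty$. The idea is to keep the \emph{Hardy} decomposition \eqref{wold}, to prove an upper estimate for it in the new norm, and to obtain the converse by duality. This gives the similarity explicitly (see also \cite{GP}).

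All these results concern finite multiplicity, and they leave open the general problem: \emph{for which $\phi\in H^\infty$ is $M_\phi$ similar to a Bergman shift?} Reducing subspaces of $M_\phi$ have been studied for infinite Blaschke products \cite{GH,GHLZ}. On their similarity to a shift, however, we know of no earlier criterion or example.

Such examples do exist. Let $B$ be the Blaschke product with zeros $a_n=1-2^{-n}$, $n\ge1$. Since $|1-a_nz|\asymp 2^{-n}+|1-z|$, the numbers $x_n=(1-a_n^2)(1-|z|^2)/|1-a_nz|^2$ satisfy $\sum x_n\asymp(1-|z|^2)/|1-z|\le2$. As $|B(z)|^2=\prod(1-x_n)$, we get
\begin{equation}\label{example}
1-|B(z)|^2\asymp\frac{1-|z|^2}{|1-z|}.
\end{equation}
It will follow from \eqref{example} that the functions in $\A_1$ are the sums
\[
f=\frac1{\sqrt{1-z}}\sum_{k=0}^\infty g_kB^k,\qquad g_k\in K_B,\qquad \sum_{k=0}^\infty\frac{\|g_k\|^2_{H^2}}{k+1}<\infty .
\]
Hence $M_B$ is similar to the Bergman shift of infinite multiplicity. The factor in front of the sum cannot be omitted.

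With this in mind, for $\kappa>0$ let $\C_\kappa$ be the class of analytic self-maps $\phi$ of $\DD$ for which there is a zero-free analytic function $q$ with
\begin{equation}\label{class}
1-|\phi(z)|^2\asymp|q(z)|\,(1-|z|^2)^\kappa\qquad(z\in\DD).
\end{equation}

The paper has two purposes. The first is to solve the problem above. We prove that $M_\phi$ on $\A_s$ is similar to some $S_t^E$ if and only if $\phi\in\C_{s/t}$ (Theorem~\ref{thm:sim}). We also prove that $\C_\kappa$ contains infinite Blaschke products for every $\kappa\le1$ (Theorem~\ref{thm:exist}). So, in contrast with finite multiplicity, the weight can change: each $S_t^{\ell^2}$ with $t\ge1$ is similar to a scalar multiplication operator on the unweighted space $\A_1$. The proof rests on a Decomposition Theorem for infinite Blaschke products (Theorem~\ref{thm:dec}). A Carleson measure estimate takes the place of the equivalence of norms on a finite-dimensional model space used in \cite{CGP}.

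The second purpose is to solve the same problem for quasisimilarity, when $s=t$. Recall that two operators are \emph{quasisimilar} if they are intertwined in both directions by injective operators with dense range. The symbols that occur are the inner functions whose angular derivative has an integrable logarithm (Theorem~\ref{thm:quasi}). Unitary equivalence, similarity and quasisimilarity to a Bergman shift then correspond to a single function being zero, bounded or finite (Corollary~\ref{cor:three}).

\section{A Decomposition Theorem for infinite Blaschke products}

In this section we find the space in which the expansion \eqref{wold} converges when its coefficients are given Bergman weights.

\subsubsection*{Notation} We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points and test functions involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. A norm or inner product of scalar functions without a subscript is that of $H^2$. Put
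\[
\tau_a(z)=\frac{a-z}{1-\bar az},\qquad \Delta(a)=\{z:|\tau_a(z)|<\tfrac12\},\qquad d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2}.
\]
The measure $\lambda$ is M\"obius invariant. We have $z\in\Delta(a)$ if and only if $a\in\Delta(z)$, and in that case $1-|z|^2\asymp1-|a|^2\asymp|1-\bar az|$.

\medskip

Let $\phi$ be a non-constant inner function. The formula $\tilde g=\phi\,\overline{zg}$ on $\TT$ defines a conjugate-linear isometric involution of $K_\phi$ (see \cite{GMR}). The reproducing kernel of $K_\phi$ and its image are
\[
k_a^\phi(z)=\frac{1-\overline{\phi(a)}\phi(z)}{1-\bar az},\qquad
\tilde k_a^\phi(z)=\frac{\phi(z)-\phi(a)}{z-a}.
\]
For a function $\bF:\DD\to K_\phi$ we define
\[
(W\bF)(z)=\bF(\phi(z))(z)\qquad(z\in\DD).
\]
If $\bF(w)=\sum g_kw^k$ is analytic, then $W\bF=\sum g_k\phi^k$, with locally uniform convergence. \emph{When $\phi$ is a Blaschke product, $W$ is injective on analytic functions.} Indeed, if $W\bF=0$, the first non-zero $g_k$ would vanish at the zeros of $\phi$, with multiplicities. It would then lie in $\phi H^2\cap K_\phi=\{0\}$.

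For an analytic self-map $\phi$ of $\DD$, consider the maps $\phi^{[a]}=\tau_{\phi(a)}\circ\phi\circ\tau_a$, which fix the origin. We say that $\phi$ has \emph{bounded compression} if no sequence $\phi^{[a_n]}$ tends to $0$ locally uniformly. By Montel's theorem this amounts to
\begin{equation}\label{bc}
\inf_{a\in\DD}\int_{\Delta(0)}|(\phi^{[a]})'|^2\,dA>0 .
\end{equation}
These maps were introduced, in an equivalent form, by Ivrii and Nicolau \cite{IN2}. Step~1 below is close to their characterizations, and we prove what is needed.

\begin{thm}[Decomposition Theorem]\label{thm:dec}
Let $\phi$ have bounded compression and let $t>0$. Let $\B$ be the space of analytic functions in $L^2(\sigma)$, where
\[
d\sigma(z)=\frac{(1-|\phi(z)|^2)^t}{1-|z|^2}\,dA(z).
\]
Then $\phi$ is a Blaschke product and $W$ is an isomorphism of $\A_t(K_\phi)$ onto $\B$. That is, $F\in\B$ if and only if $F=\sum_{k\ge0}g_k\phi^k$ with $g_k\in K_\phi$ and $\sum(k+1)^{-t}\|g_k\|^2<\infty$. The expansion is unique and converges in norm.
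\end{thm}

\begin{proof}
If $\phi$ had a non-tangential limit of modulus less than $1$ at some $\zeta\in\TT$, then $\phi^{[r\zeta]}$ would tend to $0$ as $r\to1$. Hence $\phi$ is inner. It has no singular factor, since such a factor has non-tangential limit $0$ at some point \cite[Ch.~II]{Ga}.

\emph{Step 1: a Carleson estimate.} For $w\in\DD$ put $\phi_w=\tau_w\circ\phi$ and $\Omega_w=\phi^{-1}(\Delta(w))$. We claim that
\begin{equation}\label{carl}
\int_{\Omega_w}|g(z)|^2\,\frac{dA(z)}{1-|z|^2}\lesssim(1-|w|^2)\,\|g\|^2\qquad(g\in K_\phi,\ w\in\DD).
\end{equation}
If $a\in\Omega_w$, then $\phi_w\circ\tau_a=T\circ\phi^{[a]}$, where $T=\tau_w\circ\tau_{\phi(a)}$ is an automorphism with $|T(0)|<1/2$. Thus $|T'|\ge1/3$, and \eqref{bc} gives $\int_{\Delta(a)}|\phi_w'|^2dA\gtrsim1$. Therefore, for every $b\in\DD$,
\begin{align*}
\int_{\Omega_w}\frac{1-|b|^2}{|1-\bar ba|^2}\,\frac{dA(a)}{1-|a|^2}
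&=\int_{\Omega_w}(1-|\tau_b(a)|^2)\,d\lambda(a)\\
&\lesssim\int_\DD\int_{\Delta(a)}(1-|\tau_b(z)|^2)|\phi_w'(z)|^2\,dA(z)\,d\lambda(a)\\
&\asymp\int_\DD|(\phi_w\circ\tau_b)'(z)|^2(1-|z|^2)\,dA(z)\le\|\phi_w\circ\tau_b\|^2=1 .
\end{align*}
By Carleson's embedding theorem \cite[Ch.~II and VI]{Ga},
\[
\int_{\Omega_w}|f|^2(1-|z|^2)^{-1}dA\lesssim\|f\|^2\qquad(f\in H^2),
\]
uniformly in $w$. Apply this to $f=g/(1-\bar w\phi)$, as in the Crofoot transform \cite{Cr}. By \eqref{wold} we have $\|f\|^2=\|g\|^2/(1-|w|^2)$, while $|1-\bar w\phi|\asymp1-|w|^2$ on $\Omega_w$. This proves \eqref{carl}.

\emph{Step 2: the upper estimate.} Let $\bF:\DD\to K_\phi$ be analytic or conjugate-analytic. For fixed $z$, the function $w\mapsto|\bF(w)(z)|^2$ is subharmonic, so
\[
|W\bF(z)|^2(1-|\phi(z)|^2)^t\lesssim\int_{\Delta(\phi(z))}|\bF(w)(z)|^2(1-|w|^2)^t\,d\lambda(w).
\]
Integrate against $dA(z)/(1-|z|^2)$, and note that $w\in\Delta(\phi(z))$ means $z\in\Omega_w$. Fubini's theorem and \eqref{carl} yield
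\begin{equation}\label{upper}
\int_\DD|W\bF|^2\,d\sigma\lesssim\int_\DD\|\bF(w)\|^2(1-|w|^2)^{t-1}\,dA(w).
\end{equation}
So $W:\A_t(K_\phi)\to\B$ is bounded, and we know that it is injective. Taking $\bF\equiv k_0^\phi$, which is bounded away from zero on $\DD$, we also see that $\sigma(\DD)<\infty$.

\emph{Step 3: duality.} It remains to prove that $W$ is onto. Fix $F\in\B$. For $\bG\in\A_t(K_\phi)$, let $\tilde\bG$ be the conjugate-analytic function obtained by applying the involution to each value of $\bG$, and set
\[
\Lambda(\bG)=t\int_\DD F\cdot W\tilde\bG\cdot\overline{\phi'}\,(1-|\phi|^2)^{t-1}\,dA .
\]
By the Schwarz--Pick lemma, $|\phi'|(1-|\phi|^2)^{t-1}dA\le d\sigma$. Hence, by \eqref{upper}, the integral converges absolutely and $\Lambda$ is a bounded conjugate-linear functional. So there is $\bF\in\A_t(K_\phi)$ with $\Lambda(\bG)=\langle\bF,\bG\rangle_t$ for all $\bG$. Given $a\in\DD$, put $w=\phi(a)$ and choose $\bG=k_w^t\otimes k_a^\phi$. This gives
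\begin{equation}\label{repr}
W\bF(a)=t\int_\DD F(z)\,\frac{\phi(z)-w}{z-a}\,
\frac{(1-|\phi(z)|^2)^{t-1}\,\overline{\phi'(z)}}{(1-w\overline{\phi(z)})^{t+1}}\,dA(z).
\end{equation}

We evaluate this integral by a weighted Cauchy formula of the type in \cite{BA}. The function
\[
u=F\cdot\Bigl(\frac{1-|\phi|^2}{1-w\bar\phi}\Bigr)^t
\]
is smooth on $\DD$, and $u(a)=F(a)$. Differentiating shows that the right-hand side of \eqref{repr} is $-\int_\DD\dbar u\,(z-a)^{-1}dA$. For $|a|<r<1$, the Cauchy--Pompeiu formula reads
\[
u(a)=\frac1{2\pi i}\int_{|z|=r}\frac{u(z)}{z-a}\,dz-\int_{|z|<r}\frac{\dbar u(z)}{z-a}\,dA(z).
\]
Now $\int_\DD|u|(1-|z|^2)^{-1}dA\le(1-|w|)^{-t}\int_\DD|F|\,d\sigma<\infty$. Hence the contour integral tends to $0$ along some sequence $r\to1$. We conclude that $W\bF(a)=F(a)$ for every $a$.
\end{proof}

\section{Similarity to Bergman shifts}

We now turn to the problem stated in the introduction. We shall use that $\tau_b(S_t^E)$ is unitarily equivalent to $S_t^E$, through the unitary map $\bF\mapsto(\tau_b')^{(t+1)/2}\,\bF\circ\tau_b$. It allows us to replace $\phi$ by $\tau_b\circ\phi$ whenever this is convenient.

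\subsection{The criterion}

\begin{lem}\label{lem:bc}
Every $\phi\in\C_\kappa$ has bounded compression.
\end{lem}

\begin{proof}
Suppose that the quotient of the two sides of \eqref{class} lies between $1/C$ and $C$. Since $1-|\tau_b(z)|^2=|\tau_b'(z)|(1-|z|^2)$, each $\phi^{[a]}$ satisfies \eqref{class} with the same $C$ and some zero-free $q_a$. By the minimum principle, for $0<r<1$,
\[
C\ge|q_a(0)|\ge C^{-1}(1-r^2)^{-\kappa}\min_{|z|=r}\bigl(1-|\phi^{[a]}(z)|^2\bigr).
\]
If $\phi^{[a_n]}\to0$, we would get $C^2\ge(1-r^2)^{-\kappa}$ for all $r<1$, which is absurd.
\end{proof}

\begin{thm}\label{thm:sim}
Let $s,t>0$ and $\phi\in H^\infty$. The following are equivalent.
\begin{enumerate}
\item The operator $M_\phi$ on $\A_s$ is similar to $S_t^E$ for some Hilbert space $E$.
\item $\phi\in\C_{s/t}$.
\item The function $\phi$ is a non-constant Blaschke product, and there is a zero-free analytic function $h$ such that $\A_s$ consists of the sums
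\[
f=h\sum_{k=0}^\infty g_k\phi^k,\qquad g_k\in K_\phi,\qquad\sum_{k=0}^\infty\frac{\|g_k\|^2}{(k+1)^t}<\infty,
\]
the last quantity being comparable to $\|f\|_s^2$.
\end{enumerate}
In that case $\dim E=\deg\phi$, and one may take $h=q^{t/2}$ with $q$ as in \eqref{class}. Moreover, $M_\phi$ is unitarily equivalent to some $S_t^E$ if and only if $s=t$ and $\phi$ is an automorphism of $\DD$.
\end{thm}

\begin{proof}
Assume (2) and put $h=q^{t/2}$. Then $|h|^2(1-|z|^2)^{s-1}dA\asymp d\sigma$, so multiplication by $h$ is an isomorphism of $\B$ onto $\A_s$. Lemma~\ref{lem:bc} and Theorem~\ref{thm:dec} now give (3).

If (3) holds, then $\bF\mapsto hW\bF$ is an isomorphism of $\A_t(K_\phi)$ onto $\A_s$ that intertwines the shift with $M_\phi$. This gives (1). It also gives $\dim E=\deg\phi$, because $\dim\ker(S_t^E)^*=\dim E$ is invariant under similarity.

Assume (1). Write $S=S_t^E$, and let $X:\A_t(E)\to\A_s$ be invertible with $XS=M_\phi X$. Since $S^n\to0$ strongly, the eigenvalues of $S^*$ lie in $\DD$. For $w\in\DD$, the range of $S-w$ consists of the functions vanishing at $w$, so $\ker(S^*-\bar w)=k_w^t\otimes E$. Now $X^*k_z^s$ is an eigenvector of $S^*$ with eigenvalue $\overline{\phi(z)}$. Hence $\phi(\DD)\subset\DD$ and $X^*k_z^s=k^t_{\phi(z)}\otimes\theta(z)$ for some $\theta(z)\in E$. It follows that
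\begin{equation}\label{theta}
(X\bF)(z)=\langle\bF(\phi(z)),\theta(z)\rangle_E,\qquad
\|\theta(z)\|_E^2\asymp\frac{(1-|\phi(z)|^2)^{t+1}}{(1-|z|^2)^{s+1}}.
\end{equation}
Neither (1) nor (2) changes when $\phi$ is replaced by $\tau_{\phi(0)}\circ\phi$. So we may assume that $\phi=z\psi$ with $\|\psi\|_\infty\le1$.

Let $\HH=X(H^2(E))\subset\A_s$, with the norm $\|X\bF\|_\HH=\|\bF\|_{H^2(E)}$. We shall show that $\HH=hH^2$ for some function $h$.

If an operator $R$ commutes with $S$, then $R^*$ leaves each $k_w^t\otimes E$ invariant. Consequently $\|(R\bF)(w)\|_E\le\|R\|\,\|\bF(w)\|_E$ for all $\bF$ and $w$. Take $R=X^{-1}M_vX$ with $v\in H^\infty$, and put $c=\|X\|\,\|X^{-1}\|$. We obtain $v\HH\subset\HH$ and $\|vf\|_\HH\le c\|v\|_\infty\|f\|_\HH$. Multiplication by $\phi$ is isometric on $\HH$, so
\[
\|f\|_\HH=\|\psi^nz^nf\|_\HH\le c\,\|z^nf\|_\HH\le c^2\|f\|_\HH\qquad(f\in\HH,\ n\ge0).
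\]
As in Sz.-Nagy's theorem \cite{SN}, a Banach limit of $\langle z^nf,z^ng\rangle_\HH$ defines an equivalent inner product on $\HH$ for which $M_z$ is an isometry. This isometry is a shift, since $\bigcap_n z^n\HH=\{0\}$.

Its multiplicity is one. Indeed, let $f\in\HH$ with $f(0)=0$. Then $f/z\in\A_s$, so $f/z=X\bG$ with $\bG\in\A_t(E)$. Since $XS\bG=\psi f\in\HH$, we have $S\bG\in H^2(E)$, and hence $\bG\in H^2(E)$. Thus $z\HH=\{f\in\HH:f(0)=0\}$.

So $\HH$ has an orthonormal basis of the form $(z^nh)_{n\ge0}$ for the new inner product. Computing the squared norm of evaluation at $z$ in the two norms, we get
\[
\frac{|h(z)|^2}{1-|z|^2}\asymp\frac{\|\theta(z)\|_E^2}{1-|\phi(z)|^2}.
\]
By \eqref{theta}, this says that
\begin{equation}\label{h}
|h(z)|^2\asymp\frac{(1-|\phi(z)|^2)^t}{(1-|z|^2)^s}.
\end{equation}
In particular $h$ has no zeros, and (2) holds with $q=h^{2/t}$.

Finally, if $X$ is unitary, then $c=1$ and equality holds in \eqref{theta} and \eqref{h}. Applying $\partial\dbar\log$ to \eqref{h} gives
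\[
\frac{t\,|\phi'|^2}{(1-|\phi|^2)^2}=\frac{s}{(1-|z|^2)^2}.
\]
Applying it once more gives the same identity without the factors $t$ and $s$. Hence $s=t$, and $\phi$ is an automorphism by the Schwarz--Pick lemma. The converse follows from the unitary equivalence noted at the start of this section and from rotation invariance.
\end{proof}

For $s=t$, the choice $h=1$ made in \cite{CGP} is possible only for finite Blaschke products. Indeed, with $X=W$ we have $\theta(z)=k_z^\phi$, and \eqref{theta} then forces $1-|\phi|^2\asymp1-|z|^2$.

\subsection{Existence and critical sets}

To construct members of $\C_\kappa$ we prescribe their critical points, following the curvature method of Heins, Kraus and Roth. Heins' theorem on maximal conformal metrics, combined with Liouville's representation of metrics of constant curvature, gives the following (see \cite{He,Kr,KR}).

\medskip
\noindent\emph{Let $g\not\equiv0$ be analytic on $\DD$, and let $u\in C^2(\DD)$ be real with $\partial\dbar u\ge|g|^2e^{2u}$. Then there is an analytic self-map $\phi$ of $\DD$ such that $\phi'$ has the same zeros as $g$, with multiplicities, and $|\phi'|/(1-|\phi|^2)\ge|g|e^u$.}

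\begin{thm}\label{thm:exist}
The class $\C_\kappa$ is empty for $\kappa>1$. For $0<\kappa\le1$ it contains infinite Blaschke products. In that range, a sequence is the critical sequence of a member of $\C_\kappa$ if and only if it is the zero sequence of an analytic function $g$ with
\begin{equation}\label{g}
\sup_{z\in\Delta(a)}|g(z)|(1-|z|^2)^{1-\kappa}\asymp1\qquad(a\in\DD).
\end{equation}
\end{thm}

\begin{proof}
Every self-map satisfies $1-|\phi|^2\gtrsim1-|z|^2$. So if $\kappa>1$, then \eqref{class} would make $1/q$ tend to $0$ at the boundary, which is impossible.

Let $\kappa\le1$ and $\phi\in\C_\kappa$, and put $g=\phi'/q$. Then $|g|(1-|z|^2)^{1-\kappa}$ is comparable to the M\"obius invariant quantity $|\phi'|(1-|z|^2)/(1-|\phi|^2)$. Thus \eqref{g} follows from the Schwarz--Pick lemma, Lemma~\ref{lem:bc} and \eqref{bc}.

Conversely, let $g$ satisfy \eqref{g}. Multiplying by a constant, we may assume that $|g|^2(1-|z|^2)^{2-2\kappa}\le\kappa$. The result quoted above then applies with $u=-\kappa\log(1-|z|^2)$. It provides $\phi$ such that $q=\phi'/g$ is analytic and zero-free and
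\[
\xi:=\log\frac{|q|(1-|z|^2)^\kappa}{1-|\phi|^2}\ge0 .
\]
We must bound $\xi$ from above. Put $g_a=(g\circ\tau_a)(\tau_a')^{1-\kappa}$. The Schwarz--Pick lemma gives
\begin{equation}\label{xi}
\xi(\tau_a(z))-\kappa\log(1-|z|^2)\le-\log|g_a(z)|-\log(1-|z|^2),
\end{equation}
and the left-hand side is subharmonic. By \eqref{g} there are $c,C>0$, independent of $a$, such that $|g_a|\le C$ for $|z|\le3/4$ and $|g_a|\ge c$ at some point of $\Delta(0)$. The Poisson inequality at that point shows that the mean of $\log(C/|g_a|)$ over $|z|=3/4$ is at most $5\log(C/c)$. Averaging \eqref{xi} over this circle therefore bounds $\xi(a)$ independently of $a$. Hence $\phi\in\C_\kappa$.

It remains to give examples. For $\kappa=1$ we have \eqref{example}. For $\gamma=1-\kappa>0$, take
\[
g(z)=\sum_{n\ge0}N^{n\gamma}z^{N^n}
\]
with $N$ a large integer. Then $|g(z)|\lesssim(1-|z|)^{-\gamma}$, so the functions $g_a$ form a normal family. On the circle $|z|=\exp(-N^{-n})$,
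\[
|g(z)|\ge N^{n\gamma}\Bigl(e^{-1}-\sum_{j\ge1}N^{-j\gamma}-\sum_{j\ge1}N^{j\gamma}e^{-N^j}\Bigr)\gtrsim(1-|z|)^{-\gamma}.
\]
Every point of $\DD$ is within a fixed hyperbolic distance of one of these circles. So no sequence of functions $g_a$ tends to $0$, and \eqref{g} follows. The resulting $\phi\in\C_\kappa$ is a Blaschke product by Theorem~\ref{thm:sim}. It is not finite, for otherwise $|q|\asymp(1-|z|^2)^\gamma$ would tend to $0$ at the boundary.
\end{proof}

\subsection{Other symbols}

The shift in Theorem~\ref{thm:sim} may be replaced by any multiplication operator with the same commutant.

\begin{cor}\label{cor:H}
Let $f,H\in H^\infty$, and suppose that $M_H$ and $M_z$ have the same commutant on $\A_t$. Then $M_f$ on $\A_s$ is similar to $M_H$ on $\A_t(E)$ if and only if $f=H\circ\phi$ with $\phi\in\C_{s/t}$ and $\deg\phi=\dim E$.
\end{cor}

\begin{proof}
By \eqref{theta}, an invertible $X$ with $XS_t^E=M_\phi X$ also satisfies $XM_H=M_{H\circ\phi}X$. Together with Theorem~\ref{thm:sim}, this proves sufficiency.

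Conversely, let $X$ be invertible with $XM_H=M_fX$. The matrix entries of $X^{-1}M_zX$, relative to an orthonormal basis of $E$, commute with $M_H$ and hence with $M_z$. Thus $XS_t^EX^{-1}$ commutes with $M_z$ on $\A_s$, so it equals $M_\phi$ for some $\phi\in H^\infty$. Theorem~\ref{thm:sim} applies to $\phi$, and the first observation gives $f=H\circ\phi$.
\end{proof}

If $g$ is non-constant and analytic on $\overline\DD$, then $M_g$ is similar to a finite direct sum of copies of such an $M_H$ \cite[Thm.~2.5]{HJ}. So Corollary~\ref{cor:H} determines all $f\in H^\infty$ for which $M_f$ is similar to a finite or infinite direct sum of copies of $M_g$. On the other hand, the theorem of Jiang and Zheng fails when both symbols are merely bounded.

\begin{exam}
Let $B$ be as in \eqref{example}. Both $B$ and $B^2$ belong to $\C_1$ and have infinite degree, so $M_B$ and $M_{B^2}$ are similar on every $\A_s$. Suppose that $B=H\circ b_1$ and $B^2=H\circ b_2$ with finite Blaschke products $b_1,b_2$. The first identity shows that the zeros of $H$ are simple. Then $H\circ b_2$ has only finitely many multiple zeros, a contradiction.
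\end{exam}

\section{Quasisimilarity}

For an analytic self-map $\phi$ of $\DD$, put
\[
\rho(z)=\frac{1-|\phi(z)|^2}{1-|z|^2},\qquad |\phi'(\zeta)|=\lim_{r\to1}\rho(r\zeta)\in(0,\infty]\quad(\zeta\in\TT).
\]
The function $\rho$ is bounded away from zero. By the Julia--Carath\'eodory theorem \cite[Ch.~4]{Sh}, the limit always exists. Where it is finite, we have $|\phi(\zeta)|=1$ and
\begin{equation}\label{julia}
\frac{|1-\overline{\phi(z)}\phi(\zeta)|^2}{1-|\phi(z)|^2}\le|\phi'(\zeta)|\,\frac{|1-\bar z\zeta|^2}{1-|z|^2}\qquad(z\in\DD).
\end{equation}
One says that $\phi$ has \emph{finite entropy} if $\int_\TT\log|\phi'|\,dm<\infty$. Such a map is inner; these are the inner functions with derivative in the Nevanlinna class, studied by Ahern and Clark \cite{AC}. In this case let $O$ be the outer function with modulus $|\phi'|$. Taking logarithms in \eqref{julia} and integrating against the Poisson kernel $P_z$ gives Dyakonov's inequality \cite{Dy}:
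\begin{equation}\label{dyak}
\rho(z)\le|O(z)|\qquad(z\in\DD).
\end{equation}

\begin{thm}\label{thm:quasi}
Let $s>0$ and $\phi\in H^\infty$. Then $M_\phi$ on $\A_s$ is quasisimilar to some $S_s^E$ if and only if $\phi$ is an inner function of finite entropy. If a self-map $\phi$ does not have finite entropy, then the only bounded operator $Y$ with $YM_\phi=S_s^EY$ is $Y=0$.
\end{thm}

\begin{proof}
Write $S=S_s^E$ and $\omega_k=\|z^k\|_s^2$. If $XS=M_\phi X$ and $X$ has dense range, then $X^*k_z^s\ne0$. As in Theorem~\ref{thm:sim}, it follows that $\phi(\DD)\subset\DD$. So necessity follows from the last assertion, which we prove first.

Let $f\in H^\infty$. Use $|\phi|^{2k}\le\exp(-k(1-|z|^2)\rho)$ and substitute $x=k(1-r^2)$ to get
\[
k^s\|\phi^kf\|_s^2\le s\int_\TT\int_0^k e^{-x\rho(r\zeta)}|f(r\zeta)|^2x^{s-1}\,dx\,dm(\zeta),\qquad r=\sqrt{1-x/k}.
\]
By dominated convergence, the right-hand side tends to $\Gamma(s+1)\int_\TT|f|^2v\,dm$ as $k\to\infty$, where $v=|\phi'|^{-s}$. Suppose that $YM_\phi=SY$. Since $\omega_{n+k}/\omega_k\to1$ for each $n$, Fatou's lemma gives
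\[
\|Yf\|^2_{H^2(E)}\le\liminf_{k\to\infty}\frac{\|S^kYf\|_s^2}{\omega_k}\le\|Y\|^2\int_\TT|f|^2v\,dm .
\]
If the entropy is infinite, then $\int\log v\,dm=-\infty$, and $H^\infty$ is dense in $L^2(v\,dm)$ by Szeg\H{o}'s theorem. So $Y|_{H^\infty}$ induces a bounded map $L^2(v\,dm)\to H^2(E)$ that intertwines $M_\phi$ with $M_z$. But $M_\phi$ is unitary on $L^2(v\,dm)$, because $|\phi|=1$ wherever $v>0$. The range of the map therefore lies in $\bigcap_kz^kH^2(E)=\{0\}$. Thus $Y$ vanishes on $H^\infty$, and $Y=0$.

Conversely, let $\phi$ have finite entropy. This property is preserved on passing to $\tau_b\circ\phi$, so by Frostman's theorem we may assume that $\phi$ is a Blaschke product. Let $Z$ be a countable dense subset of $\DD$. Applying the Gram--Schmidt process to the functions $\tilde k_a^\phi$, $a\in Z$, gives an orthonormal basis $(e_j)$ of $K_\phi$ consisting of bounded functions. Put $c_j=2^{-j}/\|e_j\|_\infty$ and $E=K_\phi$.

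Define $X:\A_s(K_\phi)\to\A_s$ by
\[
X\Bigl(\sum_jF_j\otimes e_j\Bigr)=\sum_jc_je_j\,(F_j\circ\phi)=W\Bigl(\sum_jc_jF_j\otimes e_j\Bigr).
\]
Composition with $\phi$ is bounded on $\A_s$, so $X$ is bounded, and $XS=M_\phi X$. It is injective because $W$ is. Its range contains all the functions $e_j\phi^k$, so it is dense by \eqref{wold}.

For the other direction we use the pairing from Step~3 of Theorem~\ref{thm:dec}. For $f\in\A_s$ put $F=O^{-s/2}f$. For $e\in K_\phi\cap H^\infty$, define $Y_ef\in\A_s$ by
\begin{equation}\label{Y}
\langle Y_ef,G\rangle_s=s\int_\DD F\,e\;\overline{G\circ\phi}\;\overline{\phi'}\,(1-|\phi|^2)^{s-1}\,dA\qquad(G\in\A_s).
\end{equation}
To justify this, note that $|F|\le\rho^{-s/2}|f|$ by \eqref{dyak}. By the Cauchy--Schwarz inequality, the integral of the modulus is at most a constant times $\|e\|_\infty\|f\|_sJ^{1/2}$, where
\begin{align*}
J&=\int_\DD|G\circ\phi|^2(1-|\phi|^2)^{s-2}(1-|z|^2)|\phi'|^2\,dA\\
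&=\int_\DD|G(w)|^2(1-|w|^2)^{s-2}\sum_{\phi(z)=w}(1-|z|^2)\,dA(w).
\end{align*}
Littlewood's inequality \cite[Ch.~10]{Sh} bounds the sum by $2\log(1/|\tau_{\phi(0)}(w)|)$. Hence $J\lesssim\|G\|_s^2$ and $\|Y_e\|\lesssim\|e\|_\infty$.

Next we compute $Y_ef$ for $f\in H^2$. In this case $F\in H^2$, since $1/O$ is bounded. The function
\[
\Psi_k(w)=\frac{s}{w^{k+1}}\int_0^{|w|^2}x^k(1-x)^{s-1}\,dx
\]
is smooth on $\DD$ and continuous on $\overline\DD$. It equals $\omega_k\bar w^{k+1}$ on $\TT$, and $\dbar\Psi_k=s\bar w^k(1-|w|^2)^{s-1}$. Take $G(w)=w^k$ in \eqref{Y}, apply Stokes' theorem on $|z|<r$, and let $r\to1$. Since $\phi$ is inner,
\[
\langle Y_ef,w^k\rangle_s=\int_\DD\dbar\bigl(Fe\,\Psi_k\circ\phi\bigr)\,dA
=\omega_k\int_\TT Fe\,\bar\phi^{\,k+1}z\,dm=\omega_k\langle F,\phi^k\tilde e\rangle .
\]
In other words,
\begin{equation}\label{coef}
(Y_ef)(w)=\sum_{k\ge0}\langle F,\phi^k\tilde e\rangle\,w^k\qquad(f\in H^2).
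\end{equation}
From \eqref{coef} and \eqref{wold} we read off that
\begin{equation}\label{two}
Y_e(\phi f)=w\,Y_ef,\qquad (Y_{\tilde k_a^\phi}f)(\phi(a))=O(a)^{-s/2}f(a).
\end{equation}
By continuity, both identities hold for all $f\in\A_s$.

Finally, put $Yf=\sum_jc_j(Y_{e_j}f)\otimes e_j$. Then $Y:\A_s\to\A_s(K_\phi)$ is bounded and $YM_\phi=SY$. If $Yf=0$, then \eqref{two} shows that $f$ vanishes on $Z$, because each $\tilde k_a^\phi$ with $a\in Z$ is a finite linear combination of the $e_j$. So $Y$ is injective. Since $O^{-s/2}$ is bounded and outer, any $\phi^k\tilde e_j$ can be approximated in $H^2$ by functions $F=O^{-s/2}f$ with $f\in H^2$. By \eqref{coef}, the corresponding functions $Yf$ converge to $c_jw^k\otimes e_j$. Hence $Y$ has dense range.
\end{proof}

When the weights are equal, our results can be stated in terms of the function
\[
\E_\phi(z)=\int_\TT P_z\log|\phi'|\,dm-\log\frac{1-|\phi(z)|^2}{1-|z|^2}\in[0,\infty].
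\]

\begin{cor}\label{cor:three}
Let $\phi$ be an analytic self-map of $\DD$ and let $s>0$. Then $M_\phi$ on $\A_s$ is
\begin{enumerate}
\item unitarily equivalent to some $S_s^E$ if and only if $\E_\phi\equiv0$;
\item similar to some $S_s^E$ if and only if $\E_\phi$ is bounded;
\item quasisimilar to some $S_s^E$ if and only if $\E_\phi$ is finite.
\end{enumerate}
In particular, none of these properties depends on $s$.
\end{cor}

\begin{proof}
Part (3) is Theorem~\ref{thm:quasi}. When $\E_\phi$ is finite, it equals $\log(|O|/\rho)$. It vanishes for automorphisms. Conversely, if it vanishes, then $\log\rho$ is harmonic, which is the case of equality in the Schwarz--Pick lemma. So (1) follows from Theorem~\ref{thm:sim}.

If $\E_\phi$ is bounded, then $\phi\in\C_1$ with $q=O$. Conversely, if $\rho\asymp|q|$, then $1/q$ is a non-zero function in $H^\infty$ with $|1/q|\asymp1/|\phi'|$ almost everywhere on $\TT$. Hence $\phi$ has finite entropy and $|1/q|\lesssim1/|O|$ on $\DD$. Thus $|O|\lesssim\rho$, and (2) follows from Theorem~\ref{thm:sim}.
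\end{proof}

The condition $|O|\lesssim\rho$ in (2) has appeared before in function theory. It is one of the characterizations, due to Ivrii and Nicolau \cite{IN1}, of the self-maps that almost preserve hyperbolic area.

\begin{exam}
Let $\phi(z)=\exp\frac{z+1}{z-1}$. Then $|\phi'(\zeta)|=2|1-\zeta|^{-2}$, so $\phi$ has finite entropy, but it is not a Blaschke product. Thus $M_\phi$ is quasisimilar to a Bergman shift without being similar to one.
\end{exam}

\subsection*{A final remark}
The Dirichlet space contains no inner functions other than finite Blaschke products, so the Dirichlet part of \cite[Thm.~2.1]{CGP} has no infinite counterpart. The intermediate spaces $\mathcal D_\alpha$, with squared norm $\sum(k+1)^\alpha|\hat f(k)|^2$ and $0<\alpha<1$, do have infinite Blaschke products among their multipliers. Our proof of necessity in Theorem~\ref{thm:sim} uses that every bounded analytic function is a multiplier, and so it does not answer the following question.

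\smallskip
\noindent\emph{For $0<\alpha<1$, which multipliers $\phi$ of $\mathcal D_\alpha$ make $M_\phi$ similar to a direct sum of copies of the shift on $\mathcal D_\alpha$?}

\end{document}
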